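\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\Pr{\mathbb{P}}
\def\C{\mathcal{C}}
\def\N{\mathcal{N}}
\def\a{\mathbf{a}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}

\title[Bootstrap percolation in growing dimension]{The sharp threshold for bootstrap percolation in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Bollob\'as, Duminil-Copin and Morris showed that, for fixed $d \ge r \ge 2$, the critical probability for $r$-neighbour bootstrap percolation on $[n]^d$ satisfies
$$p_c([n]^d,r) = \bigg( \frac{(1+o(1))\,\lambda(d,r)}{\log_{(r-1)} n} \bigg)^{d-r+1}.$$
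We let $d$ and $r$ vary with $n$ in any way such that $\log_{(r-1)} n \to \infty$, and prove that this formula holds if and only if $d-r+1 = o(\log_{(r-1)} n)$. We also find the formula that replaces it outside this range, and so determine $p_c^{1/(d-r+1)}$ asymptotically for all such $d$ and $r$. For example, $p_c([n]^d,d) \sim \pi^2/(6d\log_{(d-1)} n)$ whenever $d$ and $\log_{(d-1)} n$ both tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{$r$-neighbour bootstrap percolation}, which goes back to Chalupa, Leath and Reich~\cite{CLR}, a set $A$ of vertices of a graph is infected at the start, and any vertex with at least $r$ infected neighbours becomes infected for ever. The set $A$ \emph{percolates} if the infection reaches every vertex. We take the graph to be the grid $[n]^d$, and put each site into $A$ independently with probability $p$. The \emph{critical probability} $p_c([n]^d,r)$ is the value of $p$ at which $A$ percolates with probability $1/2$.

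For fixed $d \ge r \ge 2$, the order of $p_c$ was found by Aizenman and Lebowitz~\cite{AL}, Cerf and Cirillo~\cite{CC}, and Cerf and Manzo~\cite{CM}. Its asymptotic value was found by Holroyd~\cite{Hol} for $d=r=2$, by Balogh, Bollob\'as and Morris~\cite{BBM3} for $d=r=3$, and by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM} in general. To state their result, define $g_k(z) > 0$ by requiring $\beta = e^{-g_k(z)}$ to be the positive root of
\begin{equation}\label{beta}
\beta^2 = (1-e^{-kz})\beta + e^{-kz}(1-e^{-z}),
\end{equation}
and set $\lambda(d,r) = \int_0^\infty g_{r-1}(z^{d-r+1})\,dz$. With $\log_{(j)}$ denoting the $j$-fold iterated logarithm, the theorem of~\cite{BBDM} says that, for fixed $d$ and $r$,
\begin{equation}\label{formula}
p_c([n]^d,r) = \bigg( \frac{(1+o(1))\,\lambda(d,r)}{\log_{(r-1)} n} \bigg)^{d-r+1}.
\end{equation}
The error term has since been studied in~\cite{GHM,HM,HT} for $d=r=2$, following~\cite{GH}, and by Uzzell~\cite{Uz} for all fixed $d$ and $r$.

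The authors of~\cite{BBDM} asked for $p_c$ when $n$, $d$ and $r$ all vary, and expected their proof to extend to slowly growing $d$. Most work on growing dimension concerns far smaller grids: see~\cite{BB,BBMhigh} for $r=2$ and $d \gg \log n$, and~\cite{Maj} for $r=d$. Recently Koval and Peres~\cite{KP} showed that $p_c([n]^d,d) \to (1-\rho)/(2-\rho)$ if $d \to \infty$ and $n$ is a tower of twos of height $(\rho+o(1))d$, where $0<\rho \le 1$. For the taller towers relevant to~\eqref{formula}, their theorem gives $p_c = o(1)$.

Our first result identifies exactly when~\eqref{formula} is true.

\begin{thm}\label{main}
Let $d = d(n)$ and $r = r(n)$ satisfy $2 \le r \le d$ and $\log_{(r-1)} n \to \infty$. Then~\eqref{formula} holds if and only if $d-r+1 = o(\log_{(r-1)} n)$.
\end{thm}

Only the difference $d-r$ is restricted, so $d$ and $r$ may be arbitrarily large compared with $\log_{(r-1)} n$. The formula breaks down when the smallest critical droplet has bounded side length, and it can be repaired by taking account of the lattice. For an integer $m \ge 1$ and $t \in [0,1]$, let $v(m+t) = m^{1-t}(m+1)^t$. Put $q = -\log(1-p)$ and
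$$\Sigma_{d,r}(p) = \int_1^\infty g_{r-1}\big( q\, v(x)^{d-r+1} \big)\,dx .$$
This is a continuous, strictly decreasing function of $p$.

\begin{thm}\label{general}
Let $d = d(n)$ and $r = r(n)$ satisfy $2 \le r \le d$ and $\Lambda := \log_{(r-1)} n \to \infty$. Write $s = d-r+1$ and $p_c = p_c([n]^d,r)$.
\begin{itemize}
\item[$(a)$] If $\log(s+1) = o(\Lambda)$, then $\Sigma_{d,r}(p_c) = (1+o(1))\Lambda$. More precisely, for fixed $\delta>0$, the probability of percolation tends to $1$ if $\Sigma_{d,r}(p) \le (1-\delta)\Lambda$, and to $0$ if $\Sigma_{d,r}(p) \ge (1+\delta)\Lambda$.
\item[$(b)$] If $\Lambda = o(s)$, then $p_c^{1/s} = (1+o(1))(r-1)^{-1/s}$.
\end{itemize}
\end{thm}

The two parts together determine $p_c^{1/s}$ asymptotically whenever $\Lambda \to \infty$. We record two special cases.

\begin{cor}\label{examples}
If $d \to \infty$ and $\log_{(d-1)} n \to \infty$, then
$$p_c([n]^d,d) = \frac{\pi^2+o(1)}{6d\,\log_{(d-1)} n}.$$
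If $r \ge 2$ is fixed and $\log d \ll \log_{(r-1)} n \ll d$, then
$$\log p_c([n]^d,r) = -(2+o(1))\sqrt{(\log 2)\, d\, \log_{(r-1)} n}.$$
\end{cor}

\begin{rmk}
When $d-r$ is bounded, Theorem~\ref{main} gives $p_c$ up to a factor of $1+o(1)$. When $d-r \to \infty$ it gives $p_c^{1/s}$ to this precision, but not $p_c$ itself. For $r=2$, the second formula of Corollary~\ref{examples} agrees with the more precise result of~\cite{BBMhigh}.
\end{rmk}

Section~\ref{tools} collects definitions, and Section~\ref{sketch} outlines the argument. The lower bound occupies Sections~\ref{graded}--\ref{stairs}, and the upper bound Section~\ref{upper}. The theorems are deduced in Section~\ref{proofs}, and Section~\ref{open} lists some problems.

\section{Tools and definitions}\label{tools}

We use the notation
$$k = r-1,\quad s = d-r+1,\quad D = s+1,\quad \mu = \log(1/kq),\quad L = e^{\mu/s},\quad \eps = 2dp,$$
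and write $g = g_k$ and $\Sigma = \Sigma_{d,r}(p)$. Note that $kqx^s = (x/L)^s$, and that a given site has at least $t$ neighbours in $A$ with probability at most $\eps^t$.

Constants $c,C>0$ may depend on the fixed small parameters of a proof, but never on $d$, $r$ or $p$. We ignore rounding where it is harmless. For increasing events we use Harris's inequality~\cite{Harris}, which says that they are positively correlated, and the BK inequality~\cite{BK}, which says that the probability that they occur disjointly is at most the product of their probabilities.

\subsection{The functions $g$ and $\Sigma$}

The function $g_k(z)$ is decreasing in both $k$ and $z$, by~\cite[Proposition~3]{BBM3}. It arises through the following lemma.

\begin{lemma}[{\cite[Lemma~6]{BBM3}}]\label{gaps}
Let $U_i$ $(i \le m+1)$ and $V_i^{(j)}$ $(i \le m$, $j \le k-1)$ be independent events of probability $1-e^{-z}$. Say that there is a \emph{gap} at $i \in [m]$ if none of $U_i, U_{i+1}, V_i^{(1)},\dots,V_i^{(k-1)}$ occurs. The probability of no gap lies between $e^{-(m+1)g(z)}$ and $e^{-mg(z)}$.
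\end{lemma}

Equation~\eqref{beta} is equivalent to $(1-\beta)(\beta+e^{-kz}) = e^{-(k+1)z}$. The two forms give
\begin{equation}\label{gbounds}
\max\big\{1-e^{-kz},\sqrt{1-e^{-z}}\big\} \le e^{-g(z)} \le \min\big\{kz+\sqrt z,\ 1-\tfrac12 e^{-2kz}\big\}.
\end{equation}
Put $g^+(z) = -\log(1-e^{-kz})$ and $G(z) = \min\{\log(1/kz), \frac12\log(1/z)\}$. Then $g \le g^+$, and $g^+(z) \le 2e^{-kz}$ for $kz \ge 1$. For $kz \le 1$ we have
$$g^+(z) \le \log(1/kz)+1, \qquad |g(z)-G(z)| \le 1, \qquad G(z) \ge \tfrac12\log(1/kz).$$

As noted in~\cite{BBDM}, $g$ is convex. To check this, differentiate the identity
$$z+\log(1+e^{kz-g})+\log(1-e^{-g})=0,$$
writing $t = 1/(1+e^{g-kz})$ and $b = 1/(e^g-1)$. We get $t(k-g') = b|g'|-1$, so $b>t$, and $(b-t)g'' = b(1+b)g'^2 - t(1-t)(k-g')^2$. The subtracted term is at most $e^{g-kz}b^2g'^2 \le b(1+b)g'^2$.

The bounds above show that, for $0<\eta\le1$,
\begin{equation}\label{integrals}
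\int_0^{\eta L} g^+(qx^s)\,dx \le \eta sL\big(2+\log(1/\eta)\big), \qquad \int_0^\infty g^+(qx^s)\,dx \le 3sL,
\end{equation}
and that $\Sigma_0 := \lambda(d,r)q^{-1/s} = \int_0^\infty g(qx^s)\,dx = \Theta(sL)$. Comparing the harmonic, geometric and arithmetic means gives $x-1/4 \le v(x) \le x$, so
\begin{equation}\label{sandwich}
\int_1^\infty g(qx^s)\,dx \le \Sigma \le \int_{3/4}^\infty g(qx^s)\,dx.
\end{equation}

Until Section~\ref{proofs} we consider a sequence of parameters $(d,r,p)$ with
\begin{equation}\label{standing}
\Sigma/\log(s+1) \to \infty,
\end{equation}
and our inequalities are asserted for all late enough terms of the sequence. Since $\Sigma \le \int_1^\infty g^+(qv(x))\,dx$, we have $\mu \to \infty$. By passing to subsequences, we may assume that one of the following holds.

\smallskip
\emph{Regime I: $L \to \infty$.} Then $s = o(\mu)$, and $\Sigma \sim \Sigma_0$ by~\eqref{integrals} and~\eqref{sandwich}.

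\smallskip
\emph{Regime II: $L$ is bounded.} Then $s \to \infty$, and we allow constants to depend on the bound for $L$. Put $z(u) = q\,v(1+u/D)^s$, so that $D\Sigma = \int_0^\infty g(z(u))\,du$ and $kz(0) = e^{-\mu}$. The function $\log z(u)$ is piecewise linear, with slope in $[c,1]$ while $v \le 2L$. The range $v>2L$ contributes $o(1)$ to the integral, even with $g^+$ in place of $g$. For $0 \le \xi \le 1/2$, define $u_\xi$ by $kz(u_\xi) = e^{-\xi\mu}$. Then, uniformly in $\xi$, we have $u_\xi = \Theta(\mu)$, $\int_{u_0}^\infty g^+(z(u))\,du = O(1)$, and
\begin{equation}\label{regII}
D\Sigma = \int_0^{u_\xi} G(z(u))\,du + O(\xi\mu^2+\mu), \qquad D\Sigma = \Theta(\mu^2).
\end{equation}
In particular $\mu \ge \sqrt s$.

\smallskip
Since $d \le 2sk$, in both regimes we have
\begin{equation}\label{common}
\log s = o(\mu), \quad \log(sL) = o(\Sigma), \quad D\log(sL) = o(\mu^2), \quad \eps \le e^{-(1-o(1))\mu}.
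\end{equation}

\subsection{Rectangles and clusters}

A \emph{rectangle} is a product of intervals. If $R$ has $a_i+1$ sites along its $i$th side, we write $\a(R) = (a_i)$ and $\phi(R) = \sum_i a_i$. In any dimension $|R| \le 2^{\phi(R)}$, and in dimension $D$ the concavity of $\log v$ gives $|R| \le v(1+\phi(R)/D)^D$. Distances between sets are graph distances.

The $2$-neighbour closure of a finite set $W$ is obtained by repeatedly merging rectangles at distance at most $2$, as in~\cite{AL}. Hence each of its components is a rectangle $R$ with $|W \cap R| \ge \phi(R)/2$. Moreover, for each integer $1 \le K \le \phi(R)$, there is a rectangle $R' \subset R$ with $K \le \phi(R') \le 2K$ and $|W \cap R'| \ge K/2$.

For the lower bound we take $A$ to be a $p$-random subset of $\ZZ^d$.

\begin{defn}
Let $U \subset \ZZ^d$ and $\theta : U \to \RR$. A finite set $X \subset U$ is \emph{supported} by $W$ if it can be ordered so that each $x \in X$ has at least $\theta(x)$ neighbours that lie in $W \cap U$ or precede $x$. A \emph{$\theta$-cluster} is a non-empty connected set supported by $A$.
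\end{defn}

The \emph{width} of a set in direction $a$ is the difference between its largest and smallest $a$th coordinates, and its \emph{diameter} is its largest width. A \emph{slab} of width $m \ge 1$ is a set $S = \{u \le x_a \le u+m\}$. A set \emph{crosses} $S$ if it meets both boundary hyperplanes. The two parts of the next lemma are versions of observations from~\cite{AL} and~\cite{CC}.

\begin{lemma}\label{basic}
Let $X$ be a $\theta$-cluster and let $m \ge 1$ be an integer.
\begin{itemize}
\item[$(a)$] If $X$ has diameter at least $m$, then it contains a $\theta$-cluster with diameter in $[m,2m]$. The same holds for the $\ell_1$-diameter.
\item[$(b)$] If $S$ is a slab, then $X \cap S$ is supported by $A \cap S$ once $\theta$ is lowered by $1$ on the boundary of $S$. If $X$ crosses $S$, then so does a component of $X \cap S$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(a)$, add the sites of $X$ in order, and stop when some component first has diameter at least $m$. For $(b)$, note that a boundary site of $S$ has just one neighbour outside $S$.
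\end{proof}

The \emph{height} $h(x)$ of a site is the least $b \ge 0$ such that $x_a = 0$ for all $a > D+b$. A cube of side $m$ contains at most $m^{D+b}$ sites of height at most $b$, however large $d$ is. Every site has at most one neighbour of smaller height. A \emph{root} of a cluster is a site of least height in it.

\section{Sketch of the proof}\label{sketch}

A droplet grows by filling its faces, a face is filled by filling its edges, and so on. After $r-2$ such steps one reaches a $2$-neighbour process on a copy $F$ of $\ZZ^D$, in which each site can be helped by $k-1$ neighbours outside $F$. Nucleation in $F$ has probability about $e^{-D\Sigma}$, and each earlier step adds one exponential.

In~\cite{BBDM}, following~\cite{CC,CM}, each step of the lower bound cuts a box into slabs and infects everything outside a slab. At the end, all $k-1$ helpers of a site have threshold $3$. Each has about $k$ neighbours, so it is infected at once with probability of order $(kp)^3$. When $r$ is large this far exceeds $p$, so the comparison loses too much.

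We therefore work above \emph{lexicographic} half-spaces, where the thresholds of the helpers increase linearly with their height. (Growth above an infected half-plane is also used in~\cite{BDMS}.) To preserve this structure, we replace the vertical walls of a slab by a gentle staircase, which looks locally like a lexicographic half-space with one more step. This is done in Section~\ref{stairs}. The staircase can only accommodate a limited range of heights. Greater heights have thresholds to spare, and ordinary slabs suffice for them (Section~\ref{graded}).

The sharp constant comes from Section~\ref{two}, where we project onto $F$. In Regime~I we use a recursive form of Holroyd's hierarchies~\cite{Hol}, and in Regime~II a direct count.

\section{Clusters with graded thresholds}\label{graded}

Fix $0<\delta<1/10$. We use the scales
$$m_1 = \lceil sL \rceil, \qquad m_2 = m_1^3, \qquad m_3 = \lfloor e^{(1-2\delta)\Sigma} \rfloor, \qquad \gamma_3 = m_3/20m_2,$$
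and, for $j \ge 4$,
$$\gamma_j = \exp\big(\gamma_{j-1}^{1-\delta}\big), \qquad m_j = 2\lceil \gamma_j \rceil^{2^{j+3}}.$$
By~\eqref{common}, we have $\log(5m_2) \le 4\mu$ and $\log\gamma_3 = (1-2\delta-o(1))\Sigma \gg \log D$. Also $\Sigma \le 3m_1$, and $\log \gamma_j \ge 2^{j-3}\log\gamma_3$. It follows that, uniformly in $j$,
\begin{gather}
m_{j+1} \ge 20\, m_j \log(5m_{j+2}) \qquad (j \ge 1), \label{sc1}\\
(D+2j)\log(5m_j) \le \gamma_{j-1}/2 \quad\text{and}\quad 2^{j+9}m_{j-1} \le \gamma_j \qquad (j \ge 4). \label{sc2}
\end{gather}

For $j \ge 1$, define thresholds on the whole of $\ZZ^d$ by
$$\tau_j(x) = \max\{2,h(x)/2\}+j-1.$$
A \emph{$K$-seed} is a $\tau_1$-cluster with $\ell_1$-diameter in $[K,2K]$. Let $K_0 = 640000$.

\begin{lemma}\label{seeds}
Let $K = \lfloor \mu/10 \rfloor$, or let $K = K_0$ and assume Regime~I. For every site $y$ and every $b \ge 0$, the probability that there is a $K$-seed with root $y$ that contains a site of height at least $b$ is at most
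$$\exp\big(-\mu(K+200h(y)+b)/20\big).$$
\end{lemma}

\begin{proof}
Consider seeds $Y$ with root $y$ and greatest height exactly $b$. The set $Y$ and its neighbours lie in the cube of side $4K+3$ about $y$, which has at most $V = (4K+3)^{D+b}$ sites of height at most $b$. We bound the probability that $Y$ exists in three ways.

First, the earliest site of $Y$ of height $b$ has at least $b/2-1$ neighbours in $A$. This has probability at most $V\eps^{b/2-1}$.

Second, mark a site of height at most $b$ if it lies in $A$, or has a neighbour in $A$ of height greater than $b$. The marks are independent and have probability at most $\eps$. The set $Y$ lies in the $2$-neighbour closure, in $\ZZ^{D+b}$, of the marked sites of the cube. So some rectangle with at most $4^K$ sites contains at least $K/2$ marks. This has probability at most $V^2(4^K\eps)^{K/2} \le V^2e^{-0.42\mu K}$.

Third, suppose that $h(y) \ge 3200$. Each of the first $400$ sites of $Y$ has at least $h(y)/2-400$ neighbours in $A$, and two sites have at most two common neighbours. So these sites have at least $400(h(y)/2-800) \ge 100h(y)$ neighbours in $A$ between them. This has probability at most $V^{400}(400\eps)^{100h(y)}$. If $h(y)<3200$, we use the trivial bound $1$ instead, and note that $200h(y) \le K$.

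Now take the geometric mean of the three bounds. For both choices of $K$ we have $\log V = o(\mu(K+b))$, by~\eqref{common} and because $D = o(\mu)$ in Regime~I. The result is at most $\exp(-\mu(0.08K+10h(y)+0.15b))$. Summing over the greatest height proves the lemma.
\end{proof}

\begin{lemma}\label{slabs}
The following hold for all $j \ge 1$ and $b \ge 0$.
\begin{itemize}
\item[$(a)$] Let $Q$ be a cube of side at most $5m_{j+1}$. With probability at least $1-e^{-D-b}$, there is no $\tau_j$-cluster in $Q$ of diameter at least $m_j$ with all heights at least $b$.
\item[$(b)$] Let $y \in \ZZ^d$ and $a \in [d]$, and suppose that $\theta(x) \ge \tau_{j+1}(x)$ whenever $x_a \ne 0$. The probability that $y$ lies in a $\theta$-cluster with diameter at most $2m_{j+1}$, width at least $m_{j+1}$ in direction $a$, and all heights at least $b$, is at most
$$2\exp\big(-\max\{a,D+b\}\, m_{j+1}/5m_j\big).$$
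\end{itemize}
\end{lemma}

\begin{proof}
For $j=1$, a cluster as in $(a)$ contains a $K$-seed with $K = \lfloor\mu/10\rfloor$. By Lemma~\ref{seeds} and~\eqref{common}, this has probability at most
$$\sum_{b' \ge b} (5m_2)^{D+b'}e^{-\mu K/20-10\mu b'} \le e^{-D-b}.$$

Next we deduce $(b)$ from $(a)$. The cluster extends at least $m_{j+1}/2$ from $y$ in one of the directions $\pm e_a$. For each sign we can fix $m_{j+1}/5m_j$ disjoint slabs of width $m_j$, avoiding $\{x_a=0\}$, which it must then cross. By Lemma~\ref{basic}$(b)$, each such slab $S$ contains a $\tau_j$-cluster of diameter at least $m_j$ that is supported by $A \cap S$. This cluster lies in the cube of side $5m_{j+1}$ about $y$, and its heights are at least $\max\{b,a-D\}$. These events are independent for different slabs, so $(b)$ follows.

Finally we deduce $(a)$ for $j+1$. By Lemma~\ref{basic}$(a)$ we may assume that the diameter is in $[m_{j+1},2m_{j+1}]$. Summing $(b)$ over the root and the direction gives
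$$\sum_{b' \ge b}(5m_{j+2})^{D+b'}\sum_{a \ge 1} 2\exp\big(-\max\{a,D+b'\}\,m_{j+1}/5m_j\big),$$
which is at most $e^{-D-b}$ by~\eqref{sc1}.
\end{proof}

\section{An analytic lemma}\label{analytic}

The following lemma plays the role of the variational principles in~\cite{Hol} and~\cite[Section~6]{BBDM}. Given $w>0$ and $\a \in [0,\infty)^D$, write
$$V_i(\a) = \prod_{l \ne i}(a_l+w), \qquad f_i(\a) = g(qV_i(\a)), \qquad f^* = g(qw^s), \qquad |\a| = \sum_i a_i.$$
Each $f_i$ is decreasing, and $0 \le f_i \le f^*$.

\begin{lemma}\label{Psi}
There is a function $\Psi$ with $\Psi(\mathbf 0)=0$ such that, whenever $\a',\a'' \le \a$,
\begin{itemize}
\item[$(a)$] $\Psi(\a) \le \Psi(\a')+\sum_i (a_i-a_i')f_i(\a')$;
\item[$(b)$] $\Psi(\a) \le \Psi(\a')+\Psi(\a'')+f^*\sum_i (a_i-a_i'-a_i'')^+$;
\item[$(c)$] $\Psi(\a) \ge D\int_w^{w+|\a|/D} g(qx^s)\,dx$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Psi(\a)$ be the integral of $\sum_i f_i\,dx_i$ along the path $\zeta_\a(t) = (\min\{a_i,t\})_i$, $t \ge 0$. Put $f(V) = g(qV)$, $b_l = a_l+w$, $V(t) = \prod_l\min\{b_l,t\}$ and $n(t) = |\{l : b_l>t\}|$. Then
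$$\Psi(\a) = \int_w^\infty n(t)f\big(V(t)/t\big)\,dt \qquad\text{and}\qquad V'(t) = n(t)V(t)/t.$$
Since $f'$ is increasing,
\begin{align*}
\frac{\partial\Psi}{\partial a_i} &= f\Big(\frac{V(b_i)}{b_i}\Big)+\int_{b_i}^\infty f'\Big(\frac{V(t)}{t}\Big)\frac{V'(t)}{b_i}\,dt \\
&\le f\Big(\frac{V(b_i)}{b_i}\Big)+\int_{b_i}^\infty f'\Big(\frac{V(t)}{b_i}\Big)\frac{V'(t)}{b_i}\,dt = f_i(\a).
\end{align*}
Integrating along a segment gives $(a)$.

For $(b)$, integrate along the path $\min\{\a,\a'+\zeta_{\a''}(t)\}$, and then go straight to $\a$. The first part of this route dominates $\zeta_{\a''}(t)$ and moves no faster in any coordinate, so it contributes at most $\Psi(\a'')$.

For $(c)$, let $u(t) = \sum_l(\min\{b_l,t\}-w)$, so that $u'(t) = n(t)$. When $n(t) \ge 1$, the quantity $V(t)/t$ is the product of the $s$ smallest of the numbers $\min\{b_l,t\}$. It is therefore at most $(w+u(t)/D)^s$.
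\end{proof}

\section{The two-neighbour step}\label{two}

Let $F = \{x : h(x)=0\}$, and let $\pi$ be the projection onto the first $D$ coordinates.

\begin{prop}\label{level2}
Suppose that $F \subset U$, and that $x-e_a \notin U$ for all $x \in F$ and $a>D$. Suppose that $\theta=2$ on $F$, and that $\theta \ge \max\{3,h\}$ on $U \setminus F$. Then the probability that a given $y \in F$ lies in a $\theta$-cluster with diameter in $[m_2,2m_2]$ is at most $e^{-(1-\delta)D\Sigma}$.
\end{prop}

\subsection{Spanned rectangles}

Let $Q$ be the cube of side $5m_2$ about $y$, and replace $A$ by $A \cap U \cap Q$. All rectangles in this section lie in $\pi(Q)$. There are $e^{o(D\Sigma)}$ of them, by~\eqref{common}.

In each regime we shall specify three ways of forming rectangles.
\begin{itemize}
\item A \emph{germ} is a rectangle $R$ with a non-empty witness set $W \subset A$ such that $\pi(W) \subset R$.
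\item An \emph{extension} of $R$ uses a site $x \in A$ with $\pi(x)$ at distance $1$ or $2$ from $R$. It produces the smallest rectangle containing $R$ and $\pi(x)$.
\item A \emph{merger} replaces two rectangles at distance at most $\Delta$ by the smallest rectangle containing both. Here $\Delta \ge 2$ is a constant.
\end{itemize}
A rectangle is \emph{spanned} if it can be built from germs by extensions and mergers, with no site of $A$ used twice. This event is increasing, and we write $P(R)$ for its probability.

Consider the following algorithm, which starts with no rectangles. Let $\C$ denote the preimage under $\pi$ of the union of the current rectangles. At each step we perform a merger if possible. Otherwise we add a germ or make an extension, using only sites of $A \setminus \C$. At all times the current rectangles are spanned by disjoint subsets of $\C$. When the algorithm stops they are more than $\Delta$ apart, so each site outside $\C$ has at most one neighbour in $\C$.

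\begin{lemma}\label{key}
One can choose the germs, the extensions, $\Delta$, a number $u^* = O(sL)$, and a concave increasing function $\psi$ on $[0,u^*]$ with $\psi(0)=0$ and $\psi(u^*-\Delta) \ge (1-\delta/2)D\Sigma$, so that the following hold.
\begin{itemize}
\item[$(a)$] If $y$ lies in a $\theta$-cluster $X$ of diameter at most $2m_2$ that has width at least $m_2$ in a direction $a \le D$, then the algorithm produces a rectangle with $\phi>u^*$.
\item[$(b)$] If $\phi(R) \le u^*$, then $P(R) \le e^{-\psi(\phi(R))}$. If $\phi(R)>u^*$, then $R$ is a germ with probability at most $e^{-\psi(u^*)}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{level2}]
Since $\theta \ge \tau_2$ off $F$, Lemma~\ref{slabs}$(b)$ shows that clusters of width at least $m_2$ in some direction $a>D$ have total probability at most $e^{-2D\Sigma}$.

In the remaining case, consider the first rectangle with $\phi>u^*$ that the algorithm produces. It is a germ, or an extension of a spanned rectangle with $\phi \in [u^*-2,u^*]$, or a merger of two disjointly spanned rectangles with $\phi_1,\phi_2 \le u^*$ and $\phi_1+\phi_2 \ge u^*-\Delta$. By concavity, $\psi(\phi_1)+\psi(\phi_2) \ge \psi(u^*-\Delta)$. By the BK inequality, the total probability is at most $e^{o(D\Sigma)}e^{-\psi(u^*-\Delta)}$.
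\end{proof}

In the two proofs of Lemma~\ref{key}, the constant $\xi>0$ is small in terms of $\delta$.

\subsection{Proof of Lemma~\ref{key} in Regime I}

Let $K = K_0$ and $\Delta = K+1$. Let $Y \subset Q$ be either a $K$-seed or a single site within distance $K$ of $F$. Let $W \subset A$ be a minimal set supporting $Y$ for the thresholds $\tau_1$. Then the smallest rectangle containing $\pi(Y \cup W)$ is a germ, with witness set $W$. A site $x \in A$ may extend $R$ if $x \in F$ and $\pi(x)$ is at distance $1$ or $2$ from $R$, or if $x \in F+e_a$ for some $a>D$ and $\pi(x)$ is at distance $1$ from $R$.

\medskip
\noindent\textbf{Step 1: the final rectangles.}
Let $\C$ be the final set. Order $X \setminus \C$ as in $X$. Let $x$ be its first site that lies in $F$ and is adjacent to $\C$, and let $X'$ be the part of $X \setminus \C$ before $x$. If there is no such $x$, let $X' = X \setminus \C$.

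Since $\theta-1 \ge \tau_1$ off $F$, the set $X'$ is supported by $A \setminus \C$ for the thresholds $\tau_1$. No germ can be added, so each component of $X'$ has $\ell_1$-diameter less than $K$, and its first site is more than $K$ away from $F$. Hence $X'$ has no site in or next to $F$. If $x$ existed, it would therefore have a neighbour in $A \setminus \C$, and this would give an extension. So $X' = X \setminus \C$.

The final rectangles are more than $K+1$ apart, so $\pi(X)$ lies within distance $K$ of just one of them. That rectangle has $\phi \ge m_2-2K$, which proves $(a)$ for any $u^* = O(sL)$.

\medskip
\noindent\textbf{Step 2: germs and small rectangles.}
Put $\kappa = \mu/100K$ and $T = L^{1/4}$. Let $E(z,u)$ be the event that some germ with $\phi=u$ comes from a set $Y$ with a root in $\pi^{-1}(z)$. We claim that
\begin{equation}\label{germsum}
\sum_{u \ge 0}\Pr\big(E(z,u)\big)e^{\kappa(u+\Delta)} \le e^{-1.95\mu}.
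\end{equation}

If $Y$ is a single site of height $b$, then $u \le |W| = \lceil\max\{2,b/2\}\rceil$, and there are at most $(2b+1)^K$ choices for the site. These germs contribute $O(\eps^2e^{\kappa(\Delta+2)})$.

Now let $Y$ be a seed with root $y'$. Then $u \le (2K+2)D$. Also $u \le 2|W|$, since $Y \cup W$ is connected and lies in the $2$-neighbour closure of $W$. If $Y$ reaches height $u$, we apply Lemma~\ref{seeds} with $b=u$. Otherwise $Y$ lies in a fixed set of $(4K+1)^{D+u} = e^{o(\mu)}$ sites. This set has at least $u/2$ neighbours in $A$ with probability at most $e^{-\mu u/3}$, and we take the geometric mean of this bound and that of Lemma~\ref{seeds}. In total we get at most $2\exp(-\mu(K+200h(y')+u)/40)$. There are at most $(5m_2)^b \le e^{4\mu b}$ choices for $y'$ of height $b$, and~\eqref{germsum} follows.

Suppose next that $\phi(R) \le 5T$, so that $|R| \le e^{0.6\mu}$. A construction of $R$ uses at least one germ. Each germ with $\phi=u$ adds at most $u+\Delta$ to $\phi(R)$, and each extension adds at most $2$. Put $\sigma_1 = |R|e^{-1.95\mu}$ and $\sigma_2 = |R|kpe^{2\kappa}$. By the BK inequality,
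\begin{equation}\label{small}
P(R) \le e^{-\kappa\phi(R)}\sigma_1\sum_{N \ge 0}(\sigma_1+\sigma_2)^N \le e^{-1.9\mu-\kappa\phi(R)/2},
\end{equation}
where we used $|R| \le 2^{\phi(R)}$. By~\eqref{germsum}, the right-hand side of~\eqref{small} also bounds the probability that $R$ is a germ, whatever its size.

\medskip
\noindent\textbf{Step 3: the choice of $u^*$ and $\psi$.}
Let $\eta>0$ be small in terms of $\xi$, and use the notation of Section~\ref{analytic} with $w = \eta L$. Let $x^* = (1-\eta)L$ if $s \ge \eta^{-2}$, and $x^* = L/\eta$ otherwise. Set
$$u^* = s(x^*-w), \qquad \psi(u) = (1-\xi)D\int_w^{w+u/D}g(qx^s)\,dx.$$
For $u = u^*-\Delta$, the upper limit is at least $(1-3\eta)L$ in the first case and at least $L/3\eta$ in the second. By~\eqref{integrals} and the bounds on $g^+$, the integral then misses only $O(\eta\log(1/\eta))sL$ of $\Sigma_0$, with an absolute implied constant. So $\psi(u^*-\Delta) \ge (1-\delta/2)D\Sigma$.

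If $|\a| \le u^*$, then $V_i(\a) \le (x^*)^s$ by the AM--GM inequality. Hence, by~\eqref{gbounds},
\begin{equation}\label{frange}
qV_i(\a) \le C \qquad\text{and}\qquad cs \le f_i(\a) \le f^* \le Cs.
\end{equation}
If $\phi(R) \le u^*$, we also have $|R| \le (2L/\eta)^D = Le^{\mu+o(\mu)}$.

\medskip
\noindent\textbf{Step 4: crossing.}
Let $R' \subset R$ with $\phi(R) \le u^*$. Put $\a' = \a(R')$ and $t_i = a_i(R)-a_i'$, and suppose that $\sum_i t_i \le 3T$. Let $\mathcal D(R',R)$ be the event that $R$ can be built from $R'$ by extensions and by mergers with spanned rectangles having $\phi<T$, with no site used twice. We claim that
\begin{equation}\label{cross}
\Pr\big(\mathcal D(R',R)\big) \le \exp\Big(-\sum_i t_if_i(\a')+L^{1/5}\Big).
\end{equation}

A \emph{layer} is a slice of $R$ that is perpendicular to some $e_i$ and misses $R'$. It has at most $V_i = V_i(\a')$ sites, since $3T+1 \le w$. Each layer is first met by the growing rectangle at one particular step, and we say that this step \emph{gains} it. Call a step \emph{exceptional} if it is a merger that gains a layer, or an extension that gains layers in two directions.

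Consider one of the $2D$ sides of $R'$, in direction $i$. Suppose that a layer on this side is gained by a step that is not exceptional. Then the site used lies in that layer, in the next layer, or in one of the $k-1$ translates of the layer by the vectors $e_a$ with $a>D$. So there is no gap at this layer, in the sense of Lemma~\ref{gaps}. Applying that lemma to each maximal run of such layers, we see that $t$ specified layers on this side are free of gaps with probability at most $e^{-tf_i(\a')}$.

The events for different sides and for different exceptional steps occur disjointly. Give a possible exceptional step a \emph{weight} equal to its probability multiplied by $e^{f_i(\a')}$ for each layer in direction $i$ that it gains. Summing over all sets of exceptional steps, the BK inequality shows that~\eqref{cross} holds provided that the total weight is at most $L^{1/5}$.

An exceptional extension is specified by two layers, in directions $i \ne j$, and has probability at most $q\sqrt{V_iV_j}/w$. By~\eqref{gbounds} and~\eqref{frange} we have $e^{f_i(\a')}\sqrt{qV_i} \le C$. So these steps have total weight $O(T^2/w) = o(1)$.

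A merger is specified by a rectangle $S \subset R$ and the layers gained. If $\phi(S)=u$, then there are at most $|R|D^u$ choices for $S$. At most $u+\Delta$ layers are gained, and on each side they form an interval ending at a face of $S$. So there are at most $(2D+1)^{u+\Delta}$ choices for them. By~\eqref{small}, and since $s = o(\mu)$, the mergers have total weight at most
$$|R|e^{-1.9\mu}\sum_{u \ge 0}e^{-\kappa u/2+O(s)(u+\Delta)} \le Le^{-0.85\mu} \le L^{0.15}.$$
This proves~\eqref{cross}.

\medskip
\noindent\textbf{Step 5: induction.}
Write $\Psi(R) = \Psi(\a(R))$. We show by induction on $\phi(R)$ that, for $T \le \phi(R) \le u^*$,
\begin{equation}\label{hier}
P(R) \le \exp\big(-(1-\xi)\Psi(R)-3f^*T\big).
\end{equation}
For $\phi(R) \le 5T$ this follows from~\eqref{small}, because $\Psi(R) \le f^*\phi(R)$ and $f^* = o(\kappa)$.

Now let $\phi(R)>5T$. Take a shortest construction of $R$ and trace it backwards, following a rectangle with the larger $\phi$ at each merger. Stop at the first rectangle $R'$ for which one of the following cases applies.

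\emph{Case 1: $\phi(R') \le \phi(R)-T$.} All mergers passed so far involved a rectangle with $\phi<T$. So $\phi(R') \ge \phi(R)-3T$, and $R'$ is spanned disjointly from the event $\mathcal D(R',R)$. By the induction hypothesis, \eqref{cross}, \eqref{frange} and Lemma~\ref{Psi}$(a)$, this has probability at most $e^{-\xi csT+L^{1/5}}$ times the right-hand side of~\eqref{hier}.

\emph{Case 2: $\phi(R')>\phi(R)-T$, and $R'$ is a germ.} By Step~2, this has probability at most $e^{-\kappa\phi(R)/4}$. That is at most $e^{-sT}$ times the right-hand side of~\eqref{hier}.

\emph{Case 3: $\phi(R')>\phi(R)-T$, and $R'$ is a merger of rectangles $R_1$ and $R_2$, both with $\phi \ge T$.} Both are strictly smaller than $R'$, since the construction is shortest. Lemma~\ref{Psi}$(b)$ gives $\Psi(R) \le \Psi(R_1)+\Psi(R_2)+f^*(T+\Delta)$. So $P(R_1)P(R_2)$ is at most $e^{-f^*T}$ times the right-hand side of~\eqref{hier}.

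There are at most $|R|^4 = e^{O(s\log L)}$ choices for the rectangles in each case. Since $T = L^{1/4}$, summing over them proves~\eqref{hier}. Part $(b)$ now follows from~\eqref{hier} and Lemma~\ref{Psi}$(c)$ for $T \le \phi(R) \le u^*$, and from Step~2 otherwise. \qed

\subsection{Proof of Lemma~\ref{key} in Regime II}

Let $\Delta=2$ and $b_1 = \lceil s^{1/4} \rceil$. Call a site \emph{near} if its height is at most $b_1$, and \emph{far} otherwise. A \emph{helper} is a far site with a near neighbour. There are three kinds of germ:
\begin{itemize}
\item the point $\pi(x)$, witnessed by a near site $x \in A$;
\item a point $z$, witnessed by two helpers in $A \cap \pi^{-1}(z)$;
\item the smallest rectangle containing $\pi(\{x\} \cup W)$, where $x \in Q$ is far and the witness set $W$ consists of $h(x)-1$ neighbours of $x$ in $A$.
\end{itemize}
A helper $x \in A$ may extend $R$ if $\pi(x)$ is at distance $1$ from $R$.

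To prove $(a)$, suppose that $x$ is the first site of $X$ outside the final set $\C$. If $x$ is far, then it has $h(x)-1$ neighbours in $A \setminus \C$, which give a germ. If $x$ is near, then its neighbours in $A \setminus \C$ are helpers lying over $\pi(x)$. Either there are two of them, giving a germ, or there is one and $x$ is adjacent to $\C$, giving an extension. All of these are impossible. So $X \subset \C$, and $\pi(X)$ lies in a single final rectangle.

Let $u^* = u_\xi$, $\chi(u) = G(z(u))$ and $\psi(u) = (1-\xi)\int_0^u\chi$. By~\eqref{regII}, $\psi(u^*-2) \ge (1-\delta/2)D\Sigma$. On $[0,u^*]$, the function $\chi$ has slope in $[-1,-c]$ and takes values in $[\xi\mu/2,\mu]$.

Put $N_0 = 4s(5m_2)^{b_1} = e^{o(\mu)}$. Over a given point, $A$ contains a near site with probability at most $N_0q$, and a helper with probability at most $N_0kq$. Let $p_0 = 4N_0^2\max\{q,(kq)^2\}$, so that $e^{-2\mu} \le p_0 \le 1$. If $\phi = \phi(R) \le u^*$, then $|R| \le v(1+\phi/D)^D \le Cz(\phi)/q$. Since $e^{-G(z)} = \max\{kz,\sqrt z\}$, it follows that
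\begin{equation}\label{vol}
N_0kq|R| \le e^{-\chi(\phi)+o(\mu)} \qquad\text{and}\qquad p_0|R| \le e^{-2\chi(\phi)+o(\mu)}.
\end{equation}

We prove by induction that $P(R) \le p_0e^{-\psi(\phi)}$ for $\phi \le u^*$. A spanned rectangle is a germ, an extension, or a merger of two strictly smaller rectangles.

Germs of the first two kinds have $\phi=0$ and probability at most $p_0/2$. A rectangle of any size is a germ of the third kind with probability at most
$$\sum_{b>\max\{b_1,\phi\}}2^\phi(5m_2)^b\eps^{b-1} \le e^{-(1-o(1))\mu\max\{b_1,\phi\}} \le \tfrac14p_0e^{-(1-\xi)\mu\phi}.$$
Since $\chi \le \mu$, this is enough, and it also proves the second assertion of $(b)$.

There are at most $2D$ rectangles of which $R$ can be an extension, and $\psi(\phi)-\psi(\phi-1) \le (1-\xi)\chi(\phi)+1$. By~\eqref{vol}, extensions contribute at most $e^{-\xi\chi(\phi)+o(\mu)}p_0e^{-\psi(\phi)}$.

Finally, let $R$ be a merger of $R_1$ and $R_2$, where $u = \phi(R_2) \le u_1 = \phi(R_1)$, so that $\phi \le u_1+u+2$. Given $u$, there are at most $|R|(2D+1)^{2u+2}$ choices for the pair. For $0 \le t \le u$, we have $\chi(t) \ge cu$, and also $\chi(t) \ge \chi(u_1+t)+cu$ if $u_1+t \le \phi$. Hence
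$$\psi(\phi) \le \psi(u_1)+\psi(u)+2(1-\xi)\chi(\phi)+O(1)-cu^2.$$
Moreover $\sum_u(2D+1)^{2u+2}e^{-cu^2} = e^{O(\log^2D)} = e^{o(\mu)}$. By~\eqref{vol} and the BK inequality, mergers contribute at most $e^{-2\xi\chi(\phi)+o(\mu)}p_0e^{-\psi(\phi)}$. Since $\chi \ge \xi\mu/2$, the induction is complete. \qed

\section{The staircase induction}\label{stairs}

For $2 \le i \le r$, let $F_i = \{x : h(x) \le i-2\}$. Let $H_i$ be the set of sites outside $F_i$ whose last non-zero coordinate is negative. On $U_i = \ZZ^d \setminus H_i$, define
$$\theta_i(x) = r-|\{\text{neighbours of } x \text{ in } H_i\}|.$$
Thus $\theta_i$-clusters describe the $r$-neighbour process when $H_i$ is infected. Note that $H_r = \emptyset$.

Let $x \in U_i$ have height $b>i-2$. Its neighbours in $H_i$ are the $r-2-b$ sites $x-e_a$ with $a>D+b$, and possibly also $x-e_{D+b}$ if $b \ge i$. A site of $F_i$ has $r-i$ neighbours in $H_i$. Therefore
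\begin{equation}\label{lex}
\theta_i = i \ \text{ on } F_i, \qquad \theta_i \ge \max\{i+1,h+1\} \ \text{ on } U_i \setminus F_i.
\end{equation}

\begin{prop}\label{levelj}
Let $3 \le j \le i \le r$. The probability that a given site $y$ lies in a $\theta_i$-cluster $X$ with diameter in $[m_j,2m_j]$ is at most $e^{-\gamma_j}$.
\end{prop}

\begin{proof}
We use induction on $j$. Call a direction $a$ \emph{easy} if $\theta_i \ge \tau_j$ off $\{x_a=0\}$. We have $m_j/m_{j-1} \ge 20\gamma_j$. So by Lemma~\ref{slabs}$(b)$, clusters with width at least $m_j$ in an easy direction have total probability at most $e^{-\gamma_j}/2$. It remains to treat the other directions. Let $Q$ be the cube of side $5m_j$ about $y$.

\medskip
\noindent\textbf{The case $j=3$.}
By~\eqref{lex}, a direction $a$ is easy unless $i=3$ and $a \le D+1$. By symmetry, we may take $a = D+1$. Then, for one of the two signs of $e_a$, the cluster $X$ crosses $m_3/8m_2$ fixed disjoint slabs of width $3m_2$.

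By Lemma~\ref{basic}, each such slab $S$ contains a cluster $Y \subset Q$ with diameter in $[m_2,2m_2]$. This cluster is supported by $A \cap S$, with $\theta_3$ lowered by $1$ on the boundary of $S$.

If $Y$ contains no boundary site of $S$ in $F_3$, then it is a $\tau_2$-cluster. By Lemma~\ref{slabs}$(a)$, this has probability at most $e^{-2}$. Otherwise $Y$ meets only one of the boundary hyperplanes. After translating and reflecting in direction $D+1$, it is then a cluster meeting $F$ for
$$U = \{x \in U_3 : x_{D+1} \ge 0\}, \qquad \theta = \theta_3-\mathbf 1_{\{x_{D+1}=0\}}.$$
By~\eqref{lex}, Proposition~\ref{level2} applies. So this has probability at most $2(5m_3)^De^{-(1-\delta)D\Sigma} = o(1)$.

The slabs are independent, and each contains such a $Y$ with probability at most $1/e$. The total is at most $2(D+1)e^{-m_3/8m_2} \le e^{-\gamma_3}/2$.

\medskip
\noindent\textbf{The case $j \ge 4$.}
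Call a site \emph{low} if its height is at most $2j$, and \emph{high} otherwise. Put $J = \min\{d,D+2j\}$ and $a_0 = D+j-2$. By~\eqref{lex}, a direction $a$ is easy unless $i \le 2j$ and $a \le J$, so we assume that both of these hold.

Let $\rho = \lceil\gamma_j\rceil^2$, and for $a_0 \le a \le J$ let $\rho_a = \rho^{2^{J-a}} \le m_j/2$. Write $E_a = \max_{x \in X}|x_a-y_a|$. Some $E_a$ with $a \le J$ is at least $m_j/2$, and $H_i$ is symmetric in the first $a_0$ coordinates. So, after permuting these coordinates, there is an $a \in [a_0,J]$ such that
$$E_a \ge \rho_a, \qquad\text{and}\qquad E_{a'}<\rho_{a'} \ \text{ for } a<a' \le J.$$
We fix the direction and the sign in which $E_a$ is attained, at the cost of a factor $2J$.

Write $\nu(x) = (x_{a+1},\dots,x_d)$. Order such vectors by setting $\nu \prec \nu'$ if $\nu$ is the smaller in the last coordinate where they differ. Let $\N$ be the set of those $\nu$ with $|\nu_{a'}-y_{a'}|<\rho_{a'}$ for $a<a' \le J$, and $\nu_{a'}=0$ for $a'>J$. Every low site $x \in X$ has $\nu(x) \in \N$, and
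$$|\N| \le \prod_{a<a' \le J}2\rho_{a'} \le 2^{j+2}\rho_a/\rho.$$
Put $w = 5m_{j-1}$. By~\eqref{sc2}, $X$ crosses $2\gamma_j$ fixed disjoint slabs of the form
$$S = \{x : |x_a-x_0| \le (|\N|+1)w\},$$
none of which meets $\{x_a=0\}$. It suffices to show that crossing such a slab $S$ implies an event that depends only on $A \cap S$ and has probability at most $1/e$. The total is then at most $2Je^{-2\gamma_j} \le e^{-\gamma_j}/2$.

Within $S$, membership of $H_i$ depends only on $\nu(x)$, and the vectors $\nu$ belonging to $H_i$ form a down-set for $\prec$. Let $\nu_1 \prec \dots \prec \nu_N$ be the vectors of $\N$ outside this down-set. Define the \emph{staircase}
$$Z = \{x \in S : \nu(x) = \nu_t \text{ for some } t \le t(x)\}, \quad\text{where}\quad t(x) = |\{t \in [N] : tw<|x_a-x_0|\}|.$$
Lower $\theta_i$ by $1$ for each neighbour in $Z$ and each neighbour outside $S$. For these thresholds, the set $(X \cap S) \setminus Z$ is supported by $(A \cap S) \setminus Z$. This set crosses the central slab $\{|x_a-x_0| \le w\}$, which misses $Z$. So it contains a cluster $Y \subset Q$ for these thresholds with diameter in $[m_{j-1},2m_{j-1}]$.

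Suppose first that every site of $Y$ is high. A high site has at most one neighbour in $Z$, so its new threshold is at least $h-1 \ge \tau_{j-1}$. By Lemma~\ref{slabs}$(a)$, such a $Y$ exists with probability at most $e^{-2}$.

Suppose now that $Y$ contains a low site $z$. Let $B$ be the cube of radius $2m_{j-1}+1$ about $z$, which contains $Y$ and its neighbours. Since $z \notin Z$, we have $t(z)<N$, so $|z_a-x_0| \le Nw$ and $B \subset S$. The side of $B$ is less than $w$. So $t(\cdot)$ takes on $B$ either a single value $t_0$ or two values $t_0$ and $t_0+1$, and $t_0<N$. Choose a set $I \subset \ZZ$, either empty or a half-line, such that a site $x \in B$ has $t(x) = t_0+1$ exactly when $x_a \in I$. Define
$$H' = \{x : \nu(x) \prec \nu_{t_0+1}\} \cup \{x : \nu(x) = \nu_{t_0+1},\ x_a \in I\}.$$
This set depends only on $z$ and $S$. It is congruent to $H_{i'}$, where $D+i'-2 \in \{a-1,a\}$, and so $i' \ge j-1$.

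By construction, $H'$ contains $(H_i \cup Z) \cap B$. We claim that it misses $Y$. A low site $x \in Y$ has $\nu(x) = \nu_t$ for some $t>t(x)$, so it is not in $H'$. A high site $x \in Y$ has its last non-zero coordinate positive, so $\nu(x) \succ \nu_N$.

Thus each site of $Y$ has at least $r$ neighbours that lie in $H' \cup A$ or precede it. In other words, $Y$ is congruent to a $\theta_{i'}$-cluster. By the induction hypothesis and~\eqref{sc2}, this happens for some low $z \in Q$ with probability at most $(5m_j)^Je^{-\gamma_{j-1}} \le e^{-\gamma_{j-1}/2}$. The two cases together have probability at most $1/e$, as required.
\end{proof}

\section{The upper bound}\label{upper}

The construction follows~\cite{Hol,BBM3}, and our task is to make it uniform. For $1 \le j \le r$, let $d_j = s+j-1$. Give each site of $\ZZ^{d_j}$ its own $r-j$ \emph{helpers}, and put all sites and helpers into $A$ independently with probability $p$.

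Given a rectangle $R \subset \ZZ^{d_j}$, run the process with threshold $j$ in which only sites of $R$ are updated, but helpers and outside neighbours count if they lie in $A$. Say that $R$ is \emph{$j$-filled} if it becomes completely infected. This event is increasing, and we use Harris's inequality without further comment. We need three observations.

\begin{itemize}
\item[(F1)] A layer adjacent to an infected rectangle becomes infected if it is $(j-1)$-filled, where the next site outwards serves as the extra helper.
\item[(F2)] A rectangle $R$ is $1$-filled with probability at least $1-e^{-kq|R|}$.
\item[(F3)] A single site is $j$-filled with probability at least $(\min\{1,kq\}/12j)^j$.
\end{itemize}
For (F3) we may assume that $kq \le 1$. If $k \ge 2j$, ask for exactly $j$ of the $r-j \ge k/2$ helpers to lie in $A$. Otherwise ask for the site itself to lie in $A$.

\begin{lemma}\label{nucleate}
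Let $R \subset \ZZ^D$ be a rectangle whose side lengths differ by at most $1$. Then $R$ is $2$-filled with probability at least $e^{-CDsL}$. If $R$ is a cube, the probability is at least $e^{-(1+\delta)D\Sigma}$.
\end{lemma}

\begin{proof}
Start from one site and add layers, taking the directions in cyclic order. When the shortest side is $m$, the next layer has at least $m^s$ sites. So the first bound follows from (F1)--(F3) and~\eqref{integrals}. Below, the \emph{cost} of an event is minus the logarithm of its probability.

In Regime~I, grow in this way up to side $w = \lceil\eta L\rceil$. By~\eqref{integrals}, the cost is $O(\eta\log(1/\eta))DsL$. To pass from side $tw$ to side $(t+1)w$, it is enough that in each direction the next $w$ layers have no gap. By Lemma~\ref{gaps}, all these steps together cost at most
$$D(w+1)\sum_{t \ge 1}g(q(tw)^s) \le (1+1/w)D\Sigma_0.$$
Choosing $\eta$ small gives the result.

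In Regime~II, the rectangle has $v(1+u/D)^D$ sites after $u$ layers have been added. So the next layer is filled with probability at least $1-e^{-kz(u)}$. Alternatively, the next two layers are both filled if $A$ meets the ridge lying diagonally between them. For $u \le u_0$, this has probability at least $cz(u)$. The better of the two options fills a pair of layers with probability at least $ce^{-2G(z(u))}$. Beyond $u_0$ we use single layers. By~\eqref{regII}, the total cost is $D\Sigma+O(\mu)$.
\end{proof}

Let $\alpha_j = (\delta/2)^j$. Call $T$ \emph{$j$-good} if $T^{\alpha_j} \ge (20d_{j+1}/\alpha_j)^2$, and every cube of side $m \ge T$ is $j$-filled with probability at least $1-\exp(-m^{\alpha_j})$. The first condition implies that $m^{\alpha_j} \ge 10d_{j+1}\log m$ for all $m \ge T$. The next two lemmas do not use~\eqref{standing}.

\begin{lemma}\label{step}
Suppose that $T$ is $(j-1)$-good, and that a cube of side $T$ is $j$-filled with probability at least $e^{-d_jX}$. Then $T'$ is $j$-good whenever
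$$\log T' \ge \max\big\{(4/\delta)\log T,\ (X+3)/(1-2\delta)\big\}.$$
\end{lemma}

\begin{proof}
The first condition of goodness for $T'$ follows from that for $T$. Let $T \le m' \le m$. By (F1), an infected cube of side $m'$ spreads through any cube of side $m$ containing it, provided that all the $(d_j-1)$-dimensional cubes of side $m'$ in the larger cube are $(j-1)$-filled in both orientations. This fails with probability at most
\begin{equation}\label{slide}
2d_jm^{d_j}\exp\big(-(m')^{\alpha_{j-1}}\big).
\end{equation}
Applying this repeatedly with $m \le 2m'$, we see that every cube of side at least $T$ is $j$-filled with probability at least $e^{-d_jX}/2$.

Now let $m \ge T'$ and $m' = \lceil m^\delta\rceil$. A cube of side $m$ contains $(m^{1-\delta}/4)^{d_j}$ cubes of side $m'$ with disjoint neighbourhoods. The probability that none of them is $j$-filled is at most $\exp(-m^\delta)$. Adding~\eqref{slide} gives a total of at most $\exp(-m^{\alpha_j})$.
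\end{proof}

\begin{lemma}\label{tower}
Let $3 \le j_0 \le r$, and suppose that $T$ is $j_0$-good and that $kq \ge e^{-T}$. Put $x = \log\log T$. If $x/\log(s+j_0)$ is large enough in terms of $\delta$, then there is an $r$-good $T'$ with $\log_{(r-j_0+2)}T' \le (1+2\delta)x$.
\end{lemma}

\begin{proof}
Let $x_{j_0} = x$, $x_j = \exp((1+\delta)x_{j-1})$ and $T_j = \exp\exp x_j$. Applying (F3) to every site, we may take $X = T_{j-1}^{d_j+2}$ in Lemma~\ref{step}. Since $x_j \ge 2(d_j+3)e^{x_{j-1}}$, each $T_j$ is $j$-good. Finally, $(1+2\delta)x_j \le \exp((1+2\delta)x_{j-1})$ for each $j>j_0$.
\end{proof}

\begin{prop}\label{good}
If $\Sigma/\log(s+1)$ is large enough in terms of $\delta$, then there is an $r$-good $T$ with $\log_{(r-1)}T \le (1+8\delta)\Sigma$.
\end{prop}

\begin{proof}
It is enough to prove this along a sequence satisfying~\eqref{standing}. By (F2), $T_1 = \lceil sL\rceil^C$ is $1$-good for a suitable $C$. By Lemmas~\ref{nucleate} and~\ref{step} and~\eqref{common}, $T_2 = e^{(1+4\delta)\Sigma}$ is $2$-good.

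If $r \ge 3$, fill a cube of side $T_2$ one layer at a time, using the first bound of Lemma~\ref{nucleate}. This lets us take $X = CDsLT_2$ in Lemma~\ref{step}, so $T_3 = \exp\exp((1+5\delta)\Sigma)$ is $3$-good. Now apply Lemma~\ref{tower} with $j_0=3$.
\end{proof}

It remains to deal with the boundary of the grid. As in~\cite{KP}, we split $[n]$ into $\{1\}$, $[2,n-1]$ and $\{n\}$, and fill the resulting $3^d$ cells in order of increasing codimension. A site in a cell of codimension $t$ has $t$ neighbours in earlier cells. So the cell becomes infected if $t \ge r$, or if it is $(r-t)$-filled for the parameters $(d-t,r-t)$, which have the same value of $s$. Hence $A$ percolates with probability tending to $1$ provided that
\begin{itemize}
\item[(B1)] for each $0 \le t \le r-2$, the number $n-2$ is $(r-t)$-good for the parameters $(d-t,r-t)$;
\item[(B2)] $q(n-2)^s \ge \sqrt n$, which deals with the cells of codimension $r-1$.
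\end{itemize}
Indeed, the probability of failure is then at most $3^d\exp(-(n-2)^{\alpha_r})$, and $(n-2)^{\alpha_r} \ge (20d)^2$.

\section{Proofs of Theorems~\ref{main} and~\ref{general}}\label{proofs}

We write $\exp_{(j)}$ for the $j$-fold iterated exponential, so that $n = \exp_{(k)}(\Lambda)$.

\begin{proof}[Proof of Theorem~\ref{general}$(a)$]
By monotonicity, it suffices to consider $\Lambda = (1+9\delta)\Sigma$ and $\Lambda = (1-6\delta)\Sigma$, for small $\delta$. In both cases~\eqref{standing} holds.

Let $\Lambda = (1+9\delta)\Sigma$. Condition (B1) for $t=0$ follows from Proposition~\ref{good}. For $t \ge 1$, passing to the parameters $(d-t,r-t)$ multiplies $L$ by at most $t+1$. So the new value of $\Sigma$ lies between the old one and $3(t+1)sL$. On the other hand,
$$\log_{(k-t)}n = \exp_{(t)}(\Lambda) \ge te^\Lambda \gg (t+1)sL$$
by~\eqref{common}, so Proposition~\ref{good} applies again. For (B2), note that $q(n-2)^s \ge (n-2)/kL$. Thus $A$ percolates with probability tending to $1$.

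Now let $\Lambda = (1-6\delta)\Sigma$. Then $n>m_r$. For $r=2$ this follows from~\eqref{common}, and for $r \ge 3$ we have $\log m_r \le \exp_{(r-3)}(\Sigma)<\log n$.

If $A \cap [n]^d$ percolates, then $[n]^d$ is a $\theta_r$-cluster. To see this, list the sites outside $A$ in order of infection, followed by the sites of $A$, and recall that every site of the grid has degree at least $d \ge r$. By Lemma~\ref{basic}$(a)$, the grid then contains a $\theta_r$-cluster with diameter in $[m_r,2m_r]$.

For $r=2$, Proposition~\ref{level2} bounds the probability of this by $n^de^{-(1-\delta)d\Sigma} = o(1)$. For $r \ge 3$, put $y_j = (1-2\delta)\log\gamma_j$. Then $y_3 \ge \Lambda$ and $y_j \ge e^{y_{j-1}}$, so $\log n \le e^{y_r} = \gamma_r^{1-2\delta}$. Since $d \le \gamma_r^\delta$, Proposition~\ref{levelj} gives the bound $n^de^{-\gamma_r} = o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}$(b)$]
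Here $s \to \infty$. For the lower bound, choose $p$ so that $L = 1+\eta$, for a fixed $\eta>0$. Then $\Sigma \ge cs \gg \Lambda$, and~\eqref{standing} holds. If $n>m_r$, the argument just given shows that percolation has probability $o(1)$.

Suppose that $n \le m_r$, and that percolation has probability at least $1/2$. Tile $\ZZ^d$ by copies of $[n]^d$. Site percolation on $\ZZ^3$ is supercritical at density $1/2$, by~\cite{CR}. So with probability bounded away from zero, the tile containing the origin lies in an infinite connected union of tiles that percolate by themselves. Adding these tiles one at a time gives a $\theta_r$-cluster that contains the origin and has diameter in $[m_r,2m_r]$. This contradicts Proposition~\ref{level2} or~\ref{levelj}. Hence $p_c^{1/s} \ge (1-o(1))k^{-1/s}$.

For the upper bound we show that $p_c \le s^4/k$. We may assume that $k>s^4$. Take $p = s^3/k$, and fix any admissible $\delta$. Condition (B2) is clear, so it remains to check (B1).

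Let $t \le k/2$, and work with the parameters $(d-t,r-t)$. By (F2), $T_1 = s^C$ is $1$-good. Put $j_0 = \lceil\log\log s\rceil$ and $T_j = T_{j-1}^{4/\delta}$ for $2 \le j \le j_0$, so that $\log T_j \le s$. For these $j$, Chernoff's inequality shows that a site has fewer than $j$ helpers in $A$ with probability at most $e^{-cs^3}$. So a cube of side $T_{j-1}$, which has at most $e^{2s^2}$ sites, is $j$-filled with probability at least $1/2$. By Lemma~\ref{step}, each $T_j$ is $j$-good. In particular, $\exp\exp s$ is $j_0$-good. Lemma~\ref{tower} now gives (B1), because
$$\log_{(r-t-j_0+2)}n \ge \exp_{(j_0-3)}(\Lambda) \gg s.$$

For $k/2<t \le r-2$, decrease $q$ to $s^{-s}/k$. The parameters $(d-t,r-t)$ then have $s \le L \le sk$. So Proposition~\ref{good} applies, with $\Sigma \le 3s^2k \ll \exp_{(t)}(\Lambda)$, and gives (B1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We evaluate $q$, $L$ and $\Sigma$ at $p = p_c$. Suppose first that $s = o(\Lambda)$. Then $\Sigma \sim \Lambda$, by Theorem~\ref{general}$(a)$. Since $\Sigma \le 3sL$, we are in Regime~I. Hence $q \sim p_c$ and $\lambda(d,r)q^{-1/s} \sim \Lambda$, which is~\eqref{formula}.

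Conversely, suppose that $s \ge c\Lambda$ along a subsequence, so that $s \to \infty$. We may assume that $s/\Lambda$ either tends to infinity or is bounded.

In the first case, $p_c^{1/s} \sim k^{-1/s}$ by Theorem~\ref{general}$(b)$. But $\lambda(d,r)/\Lambda = \Theta(k^{-1/s}s/\Lambda)$, so~\eqref{formula} fails.

In the second case $\Sigma \sim \Lambda = \Theta(s)$, and we are in Regime~II with $L \ge 1$. By~\eqref{sandwich},
$$\lambda(d,r)q^{-1/s} \ge \Sigma+\int_0^{3/4}g(qx^s)\,dx \ge \Sigma+cs \ge (1+c')\Lambda$$
for some constant $c'>0$. Since $p_c \le q$, formula~\eqref{formula} fails again.
\end{proof}

In this last case Theorem~\ref{general}$(a)$ still determines $p_c^{1/s}$ asymptotically. Indeed, by~\eqref{regII}, multiplying $L$ by $1+\eta$ multiplies $\Sigma$ by at least $1+c\eta$.

\begin{proof}[Proof of Corollary~\ref{examples}]
The first formula follows from Theorem~\ref{main}, since $d\lambda(d,d) \to \pi^2/6$ by~\cite[Proposition~4]{BBM3}. For the second, Theorem~\ref{general}$(a)$ gives $\Sigma \sim \Lambda = o(s)$, so we are in Regime~II with $L \to 1$. For $u \le u_0$ we have $z(u) = q2^{us/D}$ and $G(z) = \frac12\log(1/z)+O(1)$. So~\eqref{regII} gives $d\Lambda \sim \mu^2/(4\log2)$, and $\mu \sim \log(1/p_c)$.
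\end{proof}

\section{Open problems}\label{open}

When $d-r \to \infty$, the error in~\eqref{formula} is raised to a large power. To control it, one would need an explicit error term that is uniform in $d$ and $r$.

\begin{prob}
How fast can $d-r$ grow if $p_c([n]^d,r)$ is to be asymptotic to
$$\big(\lambda(d,r)/\log_{(r-1)}n\big)^{d-r+1}\,?$$
\end{prob}

Our results say nothing when $\log_{(r-1)}n$ is bounded. For $r=d$, this is the window between Corollary~\ref{examples} and the theorem of Koval and Peres.

\begin{prob}
Suppose that $d \to \infty$ and $\log_{(d-1)}n \to x \in (0,\infty)$. Does $d \cdot p_c([n]^d,d)$ converge, and if so to what function of $x$?
\end{prob}

\end{document}
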